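\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

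\title[Summable Hahn series]{Summable Hahn series, a Fredholm theorem and the low energy resolvent on manifolds with conic ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"uller and Strohmaier showed that the resolvent on a cone has a convergent Hahn expansion at zero energy if the cross-section satisfies a Diophantine condition. We find the necessary and sufficient condition, for every manifold with an exactly conic end, and show that it fails for a residual set of cone angles. We also prove that the expansion can always be summed to the resolvent, by an explicit linear method and at a geometric rate. This needs no assumption on the cross-section or on zero modes, and it holds for asymptotically conic ends that are analytic at infinity. In particular, resonances do not accumulate at zero in any sector of the logarithmic cover. The proofs use an extension of the Hahn meromorphic Fredholm theorem to a class of functions whose expansions may diverge.
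\end{abstract}

\maketitle

\section{Introduction}

The localized resolvent $R(k)=(P+k^2)^{-1}$ of a Laplace type operator on a manifold with a conic end typically has an expansion
\[
R(k)\sim\sum_{\alpha,\beta}a_{\alpha,\beta}\,k^\alpha(-\log k)^{-\beta},\qquad k\to0 .
\]
For $\R^n$ see \cite{JK,Vai}, and for asymptotically conic manifolds see \cite{Wa,GH,GHS}. The exponents depend on the orders $\nu$ of the Bessel functions that arise from separating variables on the cone. It is natural to ask whether this series converges and, if it does not, whether it still determines the resolvent.

M\"uller and Strohmaier \cite{MS} call the sum of a normally convergent series of this kind \emph{Hahn meromorphic}. They prove a Fredholm theorem for such functions. They also show that the resolvent on an exact cone is Hahn meromorphic between spaces with Gaussian weights $e^{\pm\kappa x^2}$, provided that the orders are \emph{$\kappa$-suitable}. This means that $(2\kappa)^\nu\,\Gamma(\nu+1)|\sin\pi\nu|$ is bounded below on the non-integer orders \cite[Theorem 7.6]{MS}. Later work on convergent resolvent expansions treats Euclidean ends \cite{SW,CD,HS} and Aharonov--Bohm operators \cite{CDY}, where $\sin\pi\nu$ is either zero or bounded away from zero. For long range perturbations, uniform bounds for the complex scaled resolvent in the absence of zero modes are discussed in \cite{Vas}. For the Kerr metric, which is outside our setting, accumulation of resonances at zero is excluded in \cite{St} in sectors of opening less than $3\pi$.

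For exact ends we settle both questions. With the weight $e^{-\kappa x^p}$, $1\le p<\infty$, or with a compactly supported cutoff, which we count as $p=\infty$, the resolvent is Hahn meromorphic \emph{if and only if} there is a $c>0$ with
\begin{equation}\tag{$\mathrm D_p$}\label{Dp}
|\sin\pi\nu|\ge c^{\nu}\,\Gamma(\nu+1)^{-2+2/p}\qquad\text{for all non-integer orders }\nu .
\end{equation}
The criterion depends neither on $\kappa$ nor on the compact part of the manifold. Even $(\mathrm D_\infty)$ fails for a residual set of cone angles, so the arithmetic hypothesis in \cite{MS} cannot simply be dropped.

The hypothesis does disappear if the partial sums are smoothed. For every cross-section, and also for long range perturbations that are analytic in the radial variable, we show that the cutoff resolvent is holomorphic in a region
\[
|k|\le(2+|\arg k|)^{-N}
\]
of the logarithmic cover. In such a region it is the limit, at a geometric rate, of explicit means of its Hahn series. Zero resonances and zero eigenvalues are allowed, and the shape of the region is optimal.

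Several of the ideas come from other subjects. Our class of functions is a vector valued variant of Ilyashenko's almost regular, or Dulac, germs. That such germs are determined by their expansions is his theorem \cite{Il}; see also \cite{Sp}. Kaiser \cite{Ka} applied them to the Dirichlet problem at plane corners. Our means combine the typical means of Hardy and Riesz \cite{HR} with cutoff functions of Ehrenpreis type; a different summation theory for generalized power series is developed in \cite{RSS}. Small denominators caused by Liouville angles, and their removal by grouping terms, appear for the Poisson equation in a plane sector in \cite{CDDM}. We also use complex scaling \cite{SZ} and compound asymptotic expansions \cite{MNP}.

Section \ref{sec:dulac} introduces the class and proves the summation theorem. Section \ref{sec:fred} contains the Fredholm theorem, which extends \cite[Theorem 4.1]{MS}. Resolvents are treated in section \ref{sec:appl}, where the two main results are Theorem \ref{thm:general} and Theorem \ref{thm:sharp}.

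\section{Dulac meromorphic functions}\label{sec:dulac}

Throughout, $k=e^{-\zeta}$ is a point of the logarithmic cover of $\C\setminus\{0\}$. We regard a function $f$ of $k$ also as a function of $\zeta$, and $f(0)$ denotes its limit as $k\downarrow0$. Functions take values in Banach spaces, and we work with germs.

Recall from \cite[Section 6]{MS} that $f$ is ($z\log z$-)\emph{Hahn holomorphic} if it is the sum of a series $\sum a_{\alpha,\beta}k^\alpha\zeta^{-\beta}$ that converges normally in a sector near $0$. The pairs $(\alpha,\beta)$ must be non-negative and well-ordered in the lexicographic order, and must satisfy $-\beta\le N\alpha$ for some $N$. A \emph{Hahn meromorphic} function is such a function times a monomial $k^\alpha\zeta^{-\beta}$. It determines its series, and it is Hahn holomorphic if it is bounded as $k\downarrow0$ \cite[Sections 2 and 3]{MS}. By the binomial series these classes are invariant under $k\mapsto ck$. Hence it does not matter whether one uses $k$ or the variable $\lambda=\rmi k$ of \cite{MS}.

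For $N\ge1$ put
\[
\Omega_N=\{\zeta\in\C\mid\Re\zeta\ge N\log(2+|\Im\zeta|)\}.
\]
This is the region $|k|\le(2+|\arg k|)^{-N}$. It contains the points near $0$ of any given sector.

\begin{definition}\label{def:dulac}
A function $f$ is \emph{Dulac meromorphic} if there are $N\ge1$, $b\ge0$ and $r>0$ with the following properties.
\begin{itemize}
\item[(i)] $f$ is holomorphic near $\Omega_N$, and $\|f(\zeta)\|\le Ce^{b\Re\zeta}$ on $\Omega_N$.
\item[(ii)] There is a series $\mathfrak f=\sum_\alpha a_\alpha(\zeta)e^{-\alpha\zeta}$ with real exponents, finitely many below any bound. Each $a_\alpha$ is holomorphic in $|\zeta|>r$ with at most a pole at infinity. For every $T$,
\[
f(\zeta)-\sum_{\alpha\le T}a_\alpha(\zeta)e^{-\alpha\zeta}=O(e^{-T\zeta})\qquad\text{as }\zeta\to+\infty\text{ in }\R .
\]
\end{itemize}
If in addition $f$ is bounded as $k\downarrow0$, it is \emph{Dulac holomorphic}.
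\end{definition}

We always take $N\log2>r$. The series $\mathfrak f$ is determined by $f$. Expanding the $a_\alpha$ at infinity turns it into a Hahn series, which need not converge. We write $f_{<T}$ for the sum of the terms with $\alpha<T$. Both classes are invariant under translations of $\zeta$.

The expansion is assumed only on the real axis, but it holds in all of $\Omega_N$.

\begin{lemma}\label{lem:PL}
All exponents satisfy $\alpha\ge-b$, and $a_\alpha(\zeta)=O(|\zeta|^{N(\alpha+b)})$ at infinity. For $T\ge-b$,
\[
\|f(\zeta)-f_{<T}(\zeta)\|\le C_T|\zeta|^{N(T+b)}e^{-T\Re\zeta},\qquad\zeta\in\Omega_N .
\]
\end{lemma}

\begin{proof}
After multiplication by $e^{-b\zeta}$ we may assume $b=0$. Then there are no negative exponents, and the case $T=0$ is clear. Let $T>0$, and suppose that the bound on $a_\alpha$ is known for $\alpha<T$. On $\partial\Omega_N$ we have $|\zeta^{-N}e^\zeta|\asymp1$. Hence the functions
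\[
h_{T'}=(\zeta^{-N}e^\zeta)^{T'}(f-f_{<T}),\qquad0\le T'<T,
\]
are bounded on $\partial\Omega_N$, uniformly in $T'$. Each of them is of exponential type and is bounded on the real axis. The upper and the lower half of $\Omega_N$ each lie in a quadrant, so $h_{T'}$ is bounded by the Phragm\'en--Lindel\"of principle. It is therefore bounded by its supremum on $\partial\Omega_N$. Letting $T'\to T$ gives the estimate. Its restriction to the real axis gives the bound on $a_T$, and the lemma follows by induction over the exponents.
\end{proof}

Fix an integer $\ell\ge N(b+6)$. For $m=1,2,\dots$ and $\Re\zeta>r$ define
\begin{equation}\label{eq:means}
S_m\mathfrak f(\zeta)=\frac1{2\pi\rmi}\int_{\Re\xi=1}f_{<2m}(\zeta+\xi)\,\phi(\xi)^m\,\frac{d\xi}{\xi},\qquad
\phi(\xi)=e^\xi\Big(\frac{e^{\xi/\ell}-1}{\xi/\ell}\Big)^{\ell}.
\end{equation}
Only finitely many $a_\alpha$ enter. The integral converges by Lemma \ref{lem:PL} and the bound
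\begin{equation}\label{eq:phi}
|\phi(\xi)|\le\max(e^{\Re\xi},e^{2\Re\xi})\,\min(1,2\ell/|\xi|)^\ell .
\end{equation}
Note that $\phi(\xi)^m=\int e^{T\xi}\,d\mu_m(T)$ for a probability measure $\mu_m$ on $[m,2m]$. If the $a_\alpha$ are constant, Perron's formula shows that $S_m\mathfrak f=\int f_{<T}\,d\mu_m(T)$ is an average of partial sums.

\begin{theorem}\label{thm:sum}
Let $f$ be Dulac meromorphic. There are constants $N'$ and $C$ such that
\[
\|f(\zeta)-S_m\mathfrak f(\zeta)\|\le C|k|^{(m-b)/2}\qquad\text{for all }\zeta\in\Omega_{N'}\text{ and }m\ge1 .
\]
In particular $\mathfrak f=0$ implies $f=0$.
\end{theorem}

\begin{proof}
Take $N'\ge4N$ with $2^{N'/2}\ge(4\ell)^\ell$. Fix $\zeta\in\Omega_{N'}$ and put $\sigma=\Re\zeta$, so that $e^{\sigma/2}\ge(4\ell)^\ell$. Write $\xi=\eta-\zeta$ and $\Phi(\eta)=\phi(\xi)^m/\xi$. Let $\mathcal C=\partial\Omega_N$ and $\mathcal C'=\mathcal C+\sigma+1$, both oriented upwards.

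For large $\eta$ in the right half-plane, $\Phi(\eta)=O(e^{2m\Re\eta}|\eta|^{-\ell m-1})$. To the left of $\mathcal C'$ we have $e^{\Re\eta}=O(|\eta|^N)$. By Lemma \ref{lem:PL} the following functions are therefore $O(|\eta|^{N(2m+b)-\ell m-1})=O(|\eta|^{-2})$:
\begin{itemize}
\item $f_{<2m}\Phi$ between the line $\Re\xi=1$ and $\mathcal C'$;
\item $(f-f_{<2m})\Phi$ to the right of $\mathcal C'$;
\item $f\Phi$ between $\mathcal C$ and $\mathcal C'$.
\end{itemize}
So in \eqref{eq:means} we may move the contour to $\mathcal C'$, replace $f_{<2m}$ by $f$, and then move the contour to $\mathcal C$. The last step crosses the pole at $\eta=\zeta$, and we obtain
\[
S_m\mathfrak f(\zeta)-f(\zeta)=\frac1{2\pi\rmi}\int_{\mathcal C}f(\eta)\Phi(\eta)\,d\eta .
\]

Let $\eta\in\mathcal C$. If $\Re\eta\le\sigma/2$, then $\Re\xi\le-\sigma/2\le-1$, and \eqref{eq:phi} gives
\[
\|f\Phi\|\le Ce^{(b-m)\sigma/2}\min(1,2\ell/|\xi|)^2 .
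\]
If $\Re\eta>\sigma/2$, then $2+|\Im\eta|>e^{\sigma/(2N)}\ge2(2+|\Im\zeta|)$. Hence $|\xi|\ge\frac12e^{\Re\eta/N}\ge1$, and
\[
|\phi(\xi)|\le(4\ell)^\ell e^{-(b+4)\Re\eta}\le e^{-\sigma/2}e^{-(b+2)\Re\eta}.
\]
In this case $\|f\Phi\|\le Ce^{-m\sigma/2}(2+|\Im\eta|)^{-2}$. The constants do not depend on $m$ or $\zeta$, and $\mathcal C$ is a Lipschitz graph over the imaginary axis. Integration gives the claim.
\end{proof}

For Dulac meromorphic functions, ``near $0$'' will mean ``on $\Omega_N$ for some $N$''.

\begin{proposition}\label{prop:alg}
The Dulac classes have the following properties.
\begin{itemize}
\item[a)] Both classes are closed under sums and continuous bilinear products.
\item[b)] If $f$ is holomorphic and $\eps>0$, then $\|f-f(0)\|<\eps$ near $0$. If moreover $f(0)$ is an invertible operator, then $f^{-1}$ exists near $0$ and is holomorphic.
\item[c)] A scalar meromorphic function $f\ne0$ has no zeros near $0$, and $1/f$ is meromorphic.
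\end{itemize}
\end{proposition}

\begin{proof}
Part a) is immediate. In b), Lemma \ref{lem:PL} gives $f-a_0=O(|\zeta|^Ce^{-T\Re\zeta})$ for some $T>0$, and $a_0(\infty)=f(0)$. Hence $\sup_{\Omega_N}\|f-f(0)\|\to0$ as $N\to\infty$. If $f(0)$ is invertible, then $f^{-1}$ is bounded and holomorphic on some $\Omega_N$, and $a_0^{-1}$ is holomorphic near infinity. The series $\sum_j(\Id-a_0^{-1}f)^ja_0^{-1}$ provides the expansion of $f^{-1}$. In c) we have $\mathfrak f\ne0$ by Theorem \ref{thm:sum}. Thus $f=k^\alpha\zeta^jg$ with $g$ Dulac holomorphic and $g(0)\ne0$, and b) applies.
\end{proof}

\section{A Fredholm theorem}\label{sec:fred}

Properties a)--c) also hold for Hahn holomorphic and Hahn meromorphic functions, for every group $\Gamma$ and family $(e_\gamma)$ admitted in \cite[Sections 2 and 3]{MS}. In this section ``holomorphic'' and ``meromorphic'' refer either to one of those classes or to the Dulac class. Let $E$ and $F$ be Banach spaces.

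\begin{definition}
A function $Q$ with values in $\BB(E,F)$ is \emph{finitely meromorphic} if $Q=Q_0+U_1U_2$, where $Q_0$ is holomorphic and $U_1,U_2$ are meromorphic with values in $\BB(\C^s,F)$ and $\BB(E,\C^s)$ for some $s$. It is a \emph{Fredholm family} if $Q_0(0)$ can be taken to be a Fredholm operator.
\end{definition}

Each coefficient of a product of Hahn series is a finite sum. So in the series of a finitely meromorphic function the coefficients of the unbounded monomials have finite rank.

\begin{theorem}\label{thm:fred}
Let $Q$ be a Fredholm family. Near $0$, either $Q(k)$ is invertible for no $k$, or it is invertible for all $k\ne0$. In the second case $Q^{-1}$ is again a Fredholm family.
\end{theorem}

\begin{proof}
Given Proposition \ref{prop:alg}, the classical reduction to a determinant applies. Near $0$ the operator $Q(k)$ is Fredholm and has the same index as $Q_0(0)$, so we may assume that this index is zero. We add a constant operator of finite rank to $Q_0$ to make $Q_0(0)$ invertible, and compensate for it by enlarging $s$. By b), $Q_0^{-1}$ is then holomorphic. Now $Q(k)$ is invertible exactly when the $s\times s$ matrix $G=\Id+U_2Q_0^{-1}U_1$ is, and then
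\begin{equation}\label{eq:wood}
Q^{-1}=Q_0^{-1}-(Q_0^{-1}U_1)(G^{-1}U_2Q_0^{-1}).
\end{equation}
By a), $\det G$ is meromorphic. If it vanishes identically, we are in the first case. Otherwise c) and Cramer's rule show that $G^{-1}$ exists near $0$ and is meromorphic. Then \eqref{eq:wood} exhibits $Q^{-1}$ as a Fredholm family.
\end{proof}

\begin{rem}
In \cite[Theorem 4.1]{MS} one has $Q=\Id-f$ on a Hilbert space, where $f$ is compact and its singular coefficients map into the range of a fixed projection $\Pi$ of finite rank. This is the case $Q_0=\Id-(\Id-\Pi)f$, $U_1U_2=-\Pi f$. It would not be enough to assume that each singular coefficient has finite rank. If the $\Pi_j$ are mutually orthogonal projections of rank one, then $\Id-\sum_{j\ge1}2^{-j}k^{-1/j}\Pi_j$ is Hahn meromorphic. For $k>0$ it fails to be invertible exactly at the points $2^{-j^2}$.
\end{rem}

\section{Applications: low energy expansions of resolvents}\label{sec:appl}

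\subsection{The resolvent on asymptotically conic manifolds}

Let $X$ be a complete Riemannian manifold of dimension $n+1\ge2$. A compact smooth boundary, with Dirichlet conditions, is allowed. Let $P=\nabla^*\nabla+V$ be a formally self-adjoint operator of Laplace type on a Hermitian vector bundle over $X$.

Let $M$ be a closed manifold of dimension $n$, not necessarily connected, and let $\HH$ be the space of $L^2$-sections of a Hermitian bundle over $M$. Let $A\ge0$ be the square root of a non-negative Laplace type operator on $\HH$. Its eigenvalues $\nu$ are called the \emph{orders}. For $\HH$-valued functions of $t=\log x$ put
\[
L_0=-\partial_t^2+A^2,\qquad Du=(u,\partial_tu,Au),
\]
and let $D^*$ be the formal adjoint of $D$ with respect to $dt$.

\begin{definition}
$P$ has an \emph{analytic conic end} if, outside a compact set, $X$ and the bundle can be identified with $(t_0,\infty)\times M$ and the pulled back bundle in such a way that the squared $L^2$-norm is $\int e^{2t}\|u(t)\|^2dt$ and
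\[
P=e^{-2t}\big(L_0+D^*W(t)D\big).
\]
Here $W(t)\in\BB(\HH^3)$ is self-adjoint for real $t$. It is Dulac holomorphic, with $t$ in the role of $\zeta$, and its series has positive exponents and polynomial coefficients. The end is \emph{exact} if $W=0$.
\end{definition}

\begin{example}
Let $a>0$, and consider $P=\Delta_g+V$ on functions, where on the end
\[
g=x^2\tilde g,\qquad\tilde g=dt^2+g^M+h(x^{-a}),\qquad V=x^{-2}\big(V_0+v(x^{-a})\big).
\]
Assume that $h$ and $v$ are power series without constant term, with $t$-independent coefficients, that converge in the $C^1$-norm near $0$. Let $j$ be the volume density of $\tilde g$ relative to $dt^2+g^M$. The substitution $f=e^{-(n-1)t/2}j^{-1/2}u$ turns the Dirichlet form into
\[
\int\big|du-\tfrac12\big((n-1)\,dt+d\log j\big)u\big|^2_{\tilde g}\;dt\,d\mathrm{vol}_M .
\]
So the end is analytic with $A^2=\Delta_M+V_0+(n-1)^2/4$, provided that this operator is non-negative. Here $W$ is a holomorphic function of $e^{-at}$. The spatial Schwarzschild metric has an end of this form. The operators in \cite[Section 7.3]{MS} have exact ends.
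\end{example}

We denote the Friedrichs extension again by $P$ and put $R(k)=(P+k^2)^{-1}$.

\begin{theorem}\label{thm:general}
Suppose that $P$ has an analytic conic end, and let $w$ be a bounded function with compact support. Then $wR(k)w$ extends from small $k>0$ to a finitely Dulac meromorphic function with values in $\BB(L^2(X))$.

In particular, if $\mathfrak r$ is its series, there are constants $N,b,\ell,C$ such that $wR(k)w$ has no poles in the region $|k|\le(2+|\arg k|)^{-N}$, and in that region
\[
\|wR(k)w-S_m\mathfrak r\|\le C|k|^{(m-b)/2}\qquad\text{for all }m\ge1 .
\]
\end{theorem}

We begin with a normalization. By Lemma \ref{lem:PL} there are $N$ and $\rho\in(0,1]$ with $\|W(t)\|\le Ce^{-\rho\Re t}$ on $\Omega_N$. We take $\rho$ smaller than all positive orders. A translation of $t$ rescales the metric and multiplies $k$ by a constant. So we may assume that $t_0<-1$, that $w$ is supported in $X_0=X\setminus\{t>0\}$, and that
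\begin{equation}\label{eq:small}
\|W(t)\|\le\eps e^{-\rho\Re t},\qquad t\in[-1,\infty)\cup\Omega_N .
\end{equation}
The constant $\eps$ will be chosen small in terms of $N$, $\rho$ and $A$.

Let $\VV$ be the Hilbert space of functions $u$ on $[0,\infty)$ with $u',Au,e^tu\in L^2$, and let $\VV_0=\{u\in\VV\mid u(0)=0\}$. The space of traces is $\HH^{1/2}=\operatorname{dom}A^{1/2}$, with dual $\HH^{-1/2}$. Fix a bounded extension operator $J:\HH^{1/2}\to\VV$ whose values are supported in $[0,1]$. On the end, $P+k^2$ corresponds to $L_\zeta=L_0+e^{2(t-\zeta)}+D^*WD$, with form
\[
\qq_\zeta(u,v)=\int_0^\infty\Big(\langle u',v'\rangle+\langle Au,Av\rangle+e^{2(t-\zeta)}\langle u,v\rangle+\langle WDu,Dv\rangle\Big)dt .
\]
The Dirichlet-to-Neumann map $\Lambda(\zeta):\HH^{1/2}\to\HH^{-1/2}$ is given by $\langle\Lambda\varphi,\psi\rangle=\qq_\zeta(u,J\psi)$, where $u\in\VV$ solves $L_\zeta u=0$ with $u(0)=\varphi$. We shall verify the two conditions of Definition \ref{def:dulac} for $\Lambda$.

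\begin{lemma}\label{lem:cont}
$\Lambda$ is well defined for large real $\zeta$ and extends to a bounded holomorphic function on some $\Omega_{N'}$. For large real $\zeta$ we have $\langle\Lambda\varphi,\varphi\rangle\ge-C\|\varphi\|_{\HH}^2$, and
\begin{equation}\label{eq:apriori}
u\in\VV_0,\quad L_\zeta u=D^*F\quad\Longrightarrow\quad\|Du\|_{L^2}\le C\zeta^2\|F\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=\min(\rho/7,1/(3N))$. For large real $\sigma$ consider the rectangle
\[
|\Re\zeta-\sigma|<\tfrac12,\qquad|\Im\zeta|<e^{\delta\sigma}.
\]
Let $\theta(s)$ be $0$ for $s\le\sigma/2$, be $1$ for $s\ge s_1:=\sigma/2+1$, and be linear in between. Put $\gamma(s)=s+(\zeta-\sigma)\theta(s)$. For $s\ge0$ we have $\gamma(s)\in[0,\infty)\cup\Omega_N$ and
\[
\Re\gamma'\ge\tfrac12,\qquad|\gamma'(s)|\le3e^{2\delta s},\qquad\Re\gamma(s)\ge s-\tfrac12,\qquad\Re(\gamma(s)-\zeta)\le s-\sigma+\tfrac12 .
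\]
For $s\ge s_1$ we have $\gamma(s)-\zeta=s-\sigma$. If $\zeta$ is real, the substitution $t=\gamma(s)$ preserves $\VV$, is the identity on $[0,1]$, and transforms $\qq_\zeta$ into
\[
\tilde\qq_\zeta(u,v)=\int_0^\infty\Big(\frac{\langle u',v'\rangle}{\gamma'}+\gamma'\langle Au,Av\rangle+\gamma'e^{2(\gamma-\zeta)}\langle u,v\rangle+\gamma'\langle\Theta W(\gamma)\Theta Du,Dv\rangle\Big)ds,
\]
where $\Theta=\operatorname{diag}(1,1/\gamma',1)$. This expression is a holomorphic family of bounded forms on $\VV$ in the whole rectangle. Put
\[
\EE(u)=\int_0^\infty\big(|\gamma'|^{-2}\|u'\|^2+\|Au\|^2\big)ds+\int_{s_1}^\infty e^{2(s-\sigma)}\|u\|^2ds .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:hardy}
\|u(s)\|^2\le2\|u(0)\|^2+2\EE(u)\int_0^s|\gamma'|^2\le Ce^{4\delta s}\big(\EE(u)+\|u(0)\|^2\big).
\end{equation}
The first two terms of $\tilde\qq_\zeta(u,u)$, together with the part $s\ge s_1$ of the third, have real part at least $\EE(u)/2$. By \eqref{eq:small} and \eqref{eq:hardy}, the rest is bounded in modulus by $\EE(u)+\|u(0)\|^2$ times
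\[
C\eps\Big(1+\int_0^\infty e^{(6\delta-\rho)s}ds\Big)+C\int_0^{s_1}e^{6\delta s+2(s-\sigma)}ds\le C(\eps+e^{-\sigma/2}).
\]
Thus for small $\eps$ and large $\sigma$,
\begin{equation}\label{eq:coercive}
\Re\tilde\qq_\zeta(u,u)\ge\tfrac14\EE(u)-\|u(0)\|^2,\qquad u\in\VV .
\end{equation}

For fixed $\sigma$, $\EE^{1/2}$ is an equivalent norm on $\VV_0$. By the Lax--Milgram lemma there is a unique $u_0\in\VV_0$ such that $\tilde\qq_\zeta(J\varphi+u_0,\cdot)$ vanishes on $\VV_0$, and it depends holomorphically on $\zeta$. Since $J\varphi$ is supported in $[0,1]$, we have $\EE(u_0)\le C\|\varphi\|^2_{\HH^{1/2}}$ with $C$ independent of $\sigma$ and $\zeta$. Hence $\tilde\qq_\zeta(J\varphi+u_0,J\psi)$ continues $\Lambda$ to the rectangle, with a uniform bound. If two rectangles overlap, their intersection is connected and contains a real interval, so the continuations agree. The union of the rectangles contains some $\Omega_{N'}$.

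Finally take $\zeta=\sigma$. The lower bound for $\Lambda$ follows from \eqref{eq:coercive}. For $u\in\VV_0$ the first inequality in \eqref{eq:hardy}, used for $s\le\sigma$, gives $\|Du\|_{L^2}^2\le C\sigma^2\EE(u)$. Together with \eqref{eq:coercive} this proves \eqref{eq:apriori}.
\end{proof}

For the expansion of $\Lambda$ we let $\zeta$ be real and use the second variable $\tau=\zeta-t$. The operator $D$ still refers to $\partial_t=-\partial_\tau$. Let $\Sigma$ be the additive semigroup generated by $0$, $2$, the orders, and the exponents of $W$. It has finitely many elements below any bound.

For $\mu\in\Sigma$, a function $F$ has a \emph{$\mu$-expansion} if there are polynomials $p_\alpha$, indexed by the $\alpha\ge0$ with $\mu+\alpha\in\Sigma$, such that
\[
e^{Ts}\Big(F(s)-\sum_{\alpha\le T}p_\alpha(s)e^{-\alpha s}\Big)\in L^2(0,\infty)\qquad\text{for all }T\ge0 .
\]
An \emph{inner $\mu$-profile} is a function of $t\ge0$ that has a $\mu$-expansion with $p_0=0$. An \emph{outer $\mu$-profile} is a function of $\tau\in\R$ that has a $\mu$-expansion and is square integrable on $(-\infty,0)$. Profiles take values in $\HH^3$.

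\begin{lemma}\label{lem:profiles}
Let $\mu\in\Sigma$.
\begin{itemize}
\item[a)] If $F$ is an inner $\mu$-profile, then $(L_0+D^*WD)u=D^*F$ has a solution for which $Du$ is an inner $\mu$-profile. If $e^{\rho t/2}F\in L^2$, one can achieve $\|e^{\rho t/2}Du\|_{L^2}\le C\|e^{\rho t/2}F\|_{L^2}$ with $C$ independent of $\eps$.
\item[b)] If $G$ is an outer $\mu$-profile, then $(L_0+e^{-2\tau})v=D^*G$ has a solution for which $Dv$ is an outer $\mu$-profile and $e^{-\tau}v\in L^2(\R)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use three facts about $L_0$ on a half-line with variable $s$.

(i) For each polynomial $q$ there is a polynomial $p$, with coefficients in $\operatorname{dom}A$, such that $L_0(pe^{-\alpha s})=D^*(qe^{-\alpha s})$. On $\ker(A-\alpha)$ this is an ordinary differential equation with constant coefficients. On the orthogonal complement it is a triangular system whose diagonal entry $A^2-\alpha^2$ is invertible.

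(ii) If $T>0$ is not an order, then $L_0u=D^*F$ has a solution with $\|e^{Ts}Du\|_{L^2}\le C_T\|e^{Ts}F\|_{L^2}$. This follows by Fourier transformation, since $(1+|\xi|+\nu)^2/|\nu^2+(\xi+\rmi T)^2|$ is bounded for real $\xi$ and all orders $\nu$.

(iii) A solution of $L_0u=0$ of polynomial growth has the form $e^{-sA}\varphi+s\varphi_0$ with $\varphi_0\in\ker A$.

For a), remove the terms of $F$ with $\alpha\le\rho/2$ by (i). The new right hand side is $D^*$ of a function in $e^{-\rho t/2}L^2$. For small $\eps$ this equation is solved by (ii) with $T=\rho/2$ and a Neumann series. The resulting $Du$ decays exponentially, and the estimate follows.

For b), remove the term of $G$ with $\alpha=0$ by (i), cutting the solution off for $\tau<0$. The new right hand side decays exponentially as $\tau\to+\infty$. Apply the Lax--Milgram lemma in the space with squared norm $\int_\R(\|v'\|^2+\|Av\|^2+e^{-2\tau}\|v\|^2)d\tau$, whose elements are $O(\tau^{1/2})$ as $\tau\to+\infty$.

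It remains to expand the solutions. Suppose that $L_0u=D^*H$, that $u$ has polynomial growth, and that $H$ has an expansion with remainder in $e^{-Ts}L^2$, where $T>0$ is not an order. By (i)--(iii), $Du$ then has such an expansion too, and its exponents are exponents of $H$ or orders. Apply this with $H=F-WDu$ in a) and with $H=G-(e^{-2\tau}v,0,0)$ in b). Each application improves $T$ by at least $\rho/2$. Since $\Sigma$ is a semigroup, all exponents obtained satisfy $\mu+\alpha\in\Sigma$.
\end{proof}

\begin{lemma}\label{lem:exp}
$\Lambda$ is Dulac holomorphic.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cont} only the expansion for real $\zeta$ is missing. Fix $T>0$. We construct solutions of $L_\zeta u=0$ up to an error $O(k^{T+1})$.

Let $\chi(\tau)$ be smooth, equal to $0$ for $\tau\le0$ and to $1$ for $\tau\ge1$. A \emph{term of order $\mu\in\Sigma$} is a function of $t\ge0$ of the form
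\[
k^\mu\zeta^j\chi(\tau)F(t)\qquad\text{or}\qquad k^\mu\zeta^jG(\tau),\qquad j\in\Z,
\]
with an inner $\mu$-profile $F$ or an outer $\mu$-profile $G$. Its $L^2$-norm is $O(k^\mu\zeta^C)$. If $F$ has a $\mu$-expansion with $p_0\ne0$, the first expression is still a sum of terms of order $\mu$, because $p_0(t)=p_0(\zeta-\tau)$. Let $\FF_\mu$ consist of the finite sums of terms of order at least $\mu$, plus remainders that are $O(k^{T+1})$ in $L^2$. Let $\mu^+$ be the successor of $\mu$ in $\Sigma$.

\emph{Products.} Let $a(t)$ and $b(\tau)$ have expansions with terms $a_\alpha=p_\alpha(t)e^{-\alpha t}$, $\alpha>0$, and $b_\beta=\chi(\tau)q_\beta(\tau)e^{-\beta\tau}$, $\beta\ge0$. Suppose that one factor is a $\mu$-profile and that the other is $W(t)$, $\chi'(\tau)$ or $\chi(\tau)e^{-2\tau}$. Write $a_{\ge\beta}=a-\sum_{\alpha<\beta}a_\alpha$, and similarly for the other tails. With $T'=T+2$,
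\begin{equation}\label{eq:product}
ab=\sum_{\beta\le T'}a_{\ge\beta}\,b_\beta+\sum_{\alpha\le T'}a_\alpha\,b_{>\alpha}+a_{>T'}\,b_{>T'} .
\end{equation}
Since $e^{-t}e^{-\tau}=k$, the last product is $O(k^{T'})$ in $L^2$, and
\[
a_{\ge\beta}b_\beta=k^\beta\chi(\tau)\,e^{\beta t}a_{\ge\beta}(t)\,q_\beta(\zeta-t),\qquad
a_\alpha b_{>\alpha}=k^\alpha p_\alpha(\zeta-\tau)\,e^{\alpha\tau}b_{>\alpha}(\tau).
\]
After multiplication by $k^\mu\zeta^j$ these are sums of terms of order $\mu+\beta$ and $\mu+\alpha$ respectively. Indeed, the new order plus any exponent of the new profile is again of the form $\mu+\alpha$ or $\mu+\beta$, and so lies in $\Sigma$.

\emph{Improving the error.} We claim that for $H\in\FF_\mu$ there is a $U\in\VV$ with $L_\zeta U-D^*H\in D^*\FF_{\mu^+}$. It is a finite sum of functions $k^\mu\zeta^j\chi(\tau)u(t)$ and $k^\mu\zeta^jv(\tau)$, with $u$ and $v$ from Lemma \ref{lem:profiles}. For an inner profile $F$, the Leibniz rule gives
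\[
L_\zeta(\chi u)-D^*(\chi F)=D^*\big(\chi'(\tau)Y(t)+\chi(\tau)e^{-2\tau}(u(t),0,0)\big)
\]
with an inner $\mu$-profile $Y$. All exponents in these two products are positive, so by \eqref{eq:product} the order increases. For an outer profile $G$,
\[
L_\zeta v-D^*G=D^*\big(W(t)\,Dv(\tau)\big).
\]
By \eqref{eq:product}, the only part whose order does not increase is $\chi(\tau)W(t)q_0(\zeta-t)$. It is a sum of terms with inner profiles, and these have just been dealt with. This proves the claim.

\emph{The first approximation.} Let $\Pi$ be the orthogonal projection onto $\ker A$. For $\varphi\in\HH^{1/2}$ put
\[
U^0=\chi(\tau)e^{-tA}(\Id-\Pi)\varphi+\zeta^{-1}K_0(e^{-\tau})\Pi\varphi .
\]
The Bessel function satisfies $K_0(e^{-\tau})=\tau+c_0+O(\tau e^{-2\tau})$, with a full expansion whose exponents are even integers. The two computations above give $L_\zeta U^0=D^*H$, where
\[
H\equiv\chi(\tau)W(t)D\big(e^{-tA}\varphi+\zeta^{-1}(c_0-t)\Pi\varphi\big)\pmod{\FF_{0^+}}.
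\]
The two inner profiles here have norm at most $C\eps\|\varphi\|_{\HH^{1/2}}$ in $e^{-\rho t/2}L^2$. We remove them using the estimate in Lemma \ref{lem:profiles}a). Then we apply the claim finitely many times, until the order exceeds $T+2$. The result is a $U\in\VV$ with $L_\zeta U=D^*H'$ and $\|H'\|_{L^2}=O(k^{T+1})$. Every step is linear and bounded in $\varphi$, so all estimates hold in operator norm.

\emph{Conclusion.} Define $B(\zeta)\varphi=U|_{t=0}$ and $\langle B'(\zeta)\varphi,\psi\rangle=\qq_\zeta(U,J\psi)$. Both depend only on the restriction of $U$ to $0\le t\le1$. There $\chi=1$, and the outer profiles may be replaced by their expansions. So $B$ and $B'$ have expansions in the powers $k^\mu$, $\mu\in\Sigma$, whose coefficients are Laurent polynomials in $\zeta$.

The coefficient of $k^0$ in $B$ is $B_0+\zeta^{-1}B_1$, where $\|B_0-\Id\|\le C\eps<1$. It does not depend on $T$, and it is invertible for complex $\zeta$ with $|\zeta|>r$, say. By \eqref{eq:apriori}, $\Lambda B=B'+O(k^T)$. Expanding $B^{-1}$ in a Neumann series gives an expansion of $\Lambda$ up to $O(k^T)$. Its coefficients are holomorphic in $|\zeta|>r$ and have at most poles at infinity. As $T$ was arbitrary, the lemma follows.
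\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The difference between the form of $P+k^2$ and $\qq_\zeta$ depends only on restrictions to $X_0$. It defines an operator $P_0+k^2:H^1(X_0)\to H^1(X_0)^*$, where sections in $H^1(X_0)$ are understood to vanish on $\partial X$. Since $W$ is small near $t=0$, $P_0$ satisfies G\aa rding's inequality. Let $\operatorname{tr}$ be the trace at $t=0$. By Lemma \ref{lem:exp},
\[
Q(k)=P_0+k^2+\operatorname{tr}^*\Lambda\operatorname{tr}
\]
is Dulac holomorphic. The trace is compact as a map into $\HH$. By the lower bound in Lemma \ref{lem:cont}, $Q(k)$ is therefore the sum of a coercive and a compact operator for small $k\ge0$. So it is Fredholm of index zero.

For small $k>0$ let $\PP(k)$ extend a section in $H^1(X_0)$ to $X$ by the solution of $L_\zeta u=0$ in $\VV$. It maps $\ker Q(k)$ injectively into $\ker(P+k^2)$. Since $P$ has only countably many eigenvalues, the second case of Theorem \ref{thm:fred} occurs, and $Q^{-1}$ is finitely Dulac meromorphic.

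The form domain of $P$ is the direct sum of $\VV_0$ and the range of $\PP(k)$, and this sum is orthogonal for the form of $P+k^2$. Hence
\begin{equation}\label{eq:krein}
R(k)=R_D(k)+\PP(k)\,Q(k)^{-1}\,\PP(\bar k)^*,
\end{equation}
where $R_D$ is the Dirichlet resolvent on $\{t>0\}$, extended by zero. As $w$ is supported in $X_0$, we obtain $wRw=wQ^{-1}w$. The last assertion follows from Theorem \ref{thm:sum}.
\end{proof}

\begin{example}
The pole-free region cannot be improved, apart from the value of $N$. Outside the unit ball in $\R^4$ the Dirichlet resolvent has poles at the zeros of $\tilde K_1(z)=zK_1(z)$. For integers $m$ one has $\tilde K_1(ze^{\pi\rmi m})=\tilde K_1(z)+\pi\rmi m\,zI_1(z)$. With $z=s/\sqrt m$ this tends to $1+\pi\rmi s^2/2$ as $m\to\infty$. By Hurwitz's theorem there are poles with $|k|\asymp|\arg k|^{-1/2}\to0$.
\end{example}

\subsection{The resolvent on manifolds with exactly conic ends}

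Now let $W=0$. For $1\le p<\infty$ let $w$ be a positive continuous function that equals $e^{-\kappa x^p}$ for large $x$, where $\kappa>0$. For $p=\infty$ let $w$ be the characteristic function of $X\setminus\{t>t_1\}$, where $t_1>t_0$. After a translation we may assume $t_0<0<t_1$. We keep the notation $X_0,\Lambda,Q,\PP,R_D$. Since $W=0$, no further normalization is needed for the results above.

\begin{theorem}\label{thm:sharp}
Suppose that $P$ has an exact conic end, and let $1\le p\le\infty$.
\begin{itemize}
\item[a)] $wR(k)w$ is finitely Dulac meromorphic with values in $\BB(L^2(X))$.
\item[b)] $wR(k)w$ is Hahn meromorphic if and only if \eqref{Dp} holds. In that case it is finitely Hahn meromorphic.
\end{itemize}
\end{theorem}

We use the normalized Bessel functions
\[
\tilde I_\nu(z)=\sum_{j\ge0}\frac{\Gamma(\nu+1)\,(z/2)^{2j}}{j!\,\Gamma(\nu+j+1)},\qquad
\tilde K_\nu(z)=\frac{2}{\Gamma(\nu)}(z/2)^\nu K_\nu(z).
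\]
For non-integer $\nu>0$ they are related by
\begin{equation}\label{eq:K}
\tilde K_\nu(z)=\tilde I_{-\nu}(z)-b_\nu z^{2\nu}\tilde I_\nu(z),\qquad
b_\nu=\frac{\Gamma(1-\nu)}{4^\nu\,\Gamma(1+\nu)}=\frac{\pi\nu}{4^\nu\,\Gamma(\nu+1)^2\sin\pi\nu}.
\end{equation}
The next lemma, whose proof follows that of the theorem, isolates the small denominator. The function $\omega$ in it is the \'Ecalle--Roussarie compensator \cite{Ro}.

\begin{lemma}\label{lem:bessel}
Let $\nu=m+d\ge1$ with $m\in\Z$ and $|d|\le\frac12$. Put $\omega(z)=(z^{2d}-1)/d$, and $\omega(z)=2\log z$ if $d=0$. Then
\[
\tilde K_\nu(z)=1+\sum_{j\ge1}\big(c_j+c_j'\,\omega(z)\big)z^{2j},
\]
where $c_j'=0$ for $j<m$, and $|c_j|+|c_j'|\le C^j/(2j)!$ with an absolute constant $C$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
On the end, $\Lambda$, $\PP$ and $R_D$ are diagonal with respect to the eigenspaces of $A$. For an order $\nu>0$, $\Lambda$ acts as $\nu-k\tilde K_\nu'(k)/\tilde K_\nu(k)$, and $\PP$ multiplies the trace by $x^{-\nu}\tilde K_\nu(kx)/\tilde K_\nu(k)$. The kernel of $R_D$ with respect to $y\,dy$ is symmetric, and for $1\le x\le y$ it equals
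\begin{equation}\label{eq:green}
\frac1{2\nu}\Big[\Big(\frac xy\Big)^\nu\tilde I_\nu(kx)\tilde K_\nu(ky)-(xy)^{-\nu}\frac{\tilde I_\nu(k)}{\tilde K_\nu(k)}\tilde K_\nu(kx)\tilde K_\nu(ky)\Big].
\end{equation}

\emph{Part a), and sufficiency in b).} Let $E$ be the Banach space of bounded functions of $(\nu,x)$, where $\nu$ runs over the orders $\ge1$ and $x\ge1$. Consider $w(x)^{1/2}\tilde K_\nu(kx)$ as an $E$-valued function of $k$. For $j\ge1$ and $|k|\le1\le x$ we have
\[
w(x)^{1/2}x^{2j+2}\le C^j\,(2j)!^{1/p},\qquad|\omega(kx)|\le2(1+|\zeta|)\,x^2/|k| .
\]
The second bound follows from $\omega(z)=2\log z\int_0^1z^{2du}\,du$. So the $j$-th term of the series in Lemma \ref{lem:bessel} has norm at most $C^j(1+|\zeta|)|k|^{2j-1}$ in $E$.

In this term $\omega$ occurs only for $\nu\le j+\frac12$. By Weyl's law the term is therefore a combination of $O(j^n)$ monomials, namely $k^{2j}\zeta$ and powers $k^\alpha$ with $|\alpha-2j|\le1$. It follows that the sum is Dulac holomorphic. If \eqref{Dp} holds, then $|d|^{-1}\le C^j(2j)!^{1-1/p}$ whenever $d\ne0$ and $j\ge m$. The coefficient of each of these monomials then has norm at most $C^j$. In this case the series of monomials converges normally, and the sum is Hahn holomorphic.

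The same reasoning applies to $w(x)^{1/2}\tilde I_\nu(kx)$. It also applies to $\tilde I_\nu(k)$, $\tilde K_\nu(k)$ and $k\tilde K_\nu'(k)$, regarded as bounded sequences in $\nu$; for the last of these note that $z\omega'(z)=2z^{2d}$. The sequence $\tilde K_\nu(k)$ tends to $1$ as $k\to0$, so it can be inverted by Proposition \ref{prop:alg}b). The factors $(x/y)^\nu$, $x^{-\nu}$ and $y^{-\nu}$ are at most $1$. The remaining factors $w^{1/2}\in L^2(x\,dx)$ turn uniformly bounded kernels into uniformly bounded Hilbert--Schmidt operators.

The finitely many orders in $(0,1)$ are treated in the same way using \eqref{eq:K}. For $\nu=0$ the three expressions are
\[
-\frac{kK_0'(k)}{K_0(k)},\qquad\frac{K_0(kx)}{K_0(k)},\qquad I_0(kx)K_0(ky)-\frac{I_0(k)}{K_0(k)}K_0(kx)K_0(ky).
\]
Here $I_0(z)$ and $K_0(z)+I_0(z)\log z$ are even entire functions of exponential type. With the weights, the three expressions are thus meromorphic in both senses. They stay bounded as $k\downarrow0$, so they are holomorphic.

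We have shown that $\Lambda$, $w\PP$ and $wR_Dw$ are Dulac holomorphic, and that they are Hahn holomorphic if \eqref{Dp} holds. Both assertions now follow from \eqref{eq:krein} and Theorem \ref{thm:fred}, applied to $Q$ in the respective class.

\emph{Necessity in b).} Suppose that $wRw$ is Hahn meromorphic. We first show that $wR_Dw$ is Hahn meromorphic as well. Let $\mathcal D$ be the form domain of $P$. Choose a real smooth cutoff $\psi$ with compact support, such that $\psi=1$ on $X_0$ and $w$ is bounded below on the support of $\psi$. For a fixed large $k_0$,
\[
\psi R(k)=R(k_0)\psi+Z(k)\,wR(k),\qquad Z(k)=R(k_0)\big([P,\psi]+(k_0^2-k^2)\psi\big)w^{-1}.
\]
The operator $Z(k):L^2\to\mathcal D$ is bounded and polynomial in $k$. This identity and its adjoint show in turn that
\[
\psi Rw:L^2\to\mathcal D,\qquad wR\psi:\mathcal D^*\to L^2,\qquad\psi R\psi:\mathcal D^*\to\mathcal D
\]
are Hahn meromorphic. Let $\iota:\mathcal D\to H^1(X_0)$ be the restriction. By \eqref{eq:krein}, $Q^{-1}=\iota R\iota^*$ and $w\PP Q^{-1}=wR\iota^*$, so both are Hahn meromorphic.

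Choose a constant operator $U_1U_2$ of finite rank such that $Q_1=Q+U_1U_2$ is invertible at $k=0$. For small $k>0$ both $Q$ and $Q_1$ are invertible. Formula \eqref{eq:wood}, with $(Q_1,Q)$ in place of $(Q,Q_0)$, shows that $Q_1^{-1}$ is Hahn meromorphic. It has an invertible limit as $k\downarrow0$. Hence $Q_1^{-1}$, $Q_1$ and $Q$ are Hahn holomorphic. It follows that $w\PP$ is Hahn meromorphic, and by \eqref{eq:krein} so is $wR_Dw$.

Now let $\nu$ be a non-integer order. By \eqref{eq:K}, the kernel \eqref{eq:green} is a power series in $k^2$ and $k^{2\nu}$. The equation $2i+2j\nu=2\nu$ has only the solution $(i,j)=(0,1)$ in non-negative integers. So the coefficient of $k^{2\nu}$ in \eqref{eq:green} is
\[
-\frac{b_\nu}{2\nu}\big[(xy)^\nu+(xy)^{-\nu}(1-x^{2\nu}-y^{2\nu})\big]=-\frac{b_\nu}{2\nu}(x^\nu-x^{-\nu})(y^\nu-y^{-\nu}).
\]
By uniqueness of Hahn series, the coefficient of $k^{2\nu}$ in $wR_Dw$ therefore has norm at least
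\[
\frac{|b_\nu|}{2\nu}\int_1^\infty w(x)^2(x^\nu-x^{-\nu})^2x\,dx\ \ge\ c^\nu\,|b_\nu|\,\Gamma(\nu+1)^{2/p}
\]
for large $\nu$. This inequality is clear for $p=\infty$. For $p<\infty$ it follows by integrating over $[\nu^{1/p},2\nu^{1/p}]$. On the other hand, normal convergence bounds the same norm by $C^\nu$. Inserting the value of $b_\nu$ gives \eqref{Dp} for large $\nu$, and the finitely many other orders are accommodated by decreasing $c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bessel}]
Let $d\ne0$ and use \eqref{eq:K}. For $j<m$ the coefficient of $z^{2j}$ has modulus
\[
\frac{4^{-j}}{j!\,(\nu-1)\cdots(\nu-j)}\le\frac{2^{-j}}{j!^2}\le\frac{2^j}{(2j)!}.
\]
For $j\ge m$ we combine the terms with exponents $2j$ and $2j+2d$. Their sum is $(f_j-g_jz^{2d})z^{2j}$, where
\[
f_j(d)=\frac{4^{-j}\,\Gamma(1-m-d)}{j!\,\Gamma(j-m+1-d)},\qquad
g_j(d)=\frac{4^{-j-d}\,\Gamma(1-m-d)}{(j-m)!\,\Gamma(j+1+d)} .
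\]
Thus $c_j=f_j-g_j$ and $c_j'=-d\,g_j$. In the complex disc $|d|\le\frac12$ the only singularity of $f_j$ and $g_j$ is a simple pole at $0$, and the two residues agree. So $c_j$ and $c_j'$ are holomorphic in this disc. On its boundary, the reflection formula and the functional equation of $\Gamma$ give
\[
|f_j|+|g_j|\le\frac{C^j}{m!\,(j-m)!\,j!}\le\frac{(8C)^j}{(2j)!}.
\]
The maximum principle yields the bound, and the case $d=0$ follows by continuity.
\end{proof}

\begin{corollary}
Let $(M,g^M)$ be any closed Riemannian manifold of dimension $n\ge1$. There is a residual set of $\theta>0$ with the following property. On every manifold $X$ with end $dx^2+\theta^{-2}x^2g^M$, the resolvent $wR(k)w$ of the Laplace operator fails to be Hahn meromorphic for each of the weights above.
\end{corollary}

\begin{proof}
The orders are $\nu_j(\theta)=(\theta^2\mu_j+(n-1)^2/4)^{1/2}$, where the $\mu_j$ are the eigenvalues of $\Delta_M$. On any given interval, $\nu_j(\theta)$ increases through an integer once $j$ is large. So for every $j_0$ the set of $\theta$ such that $0<|\sin\pi\nu_j(\theta)|<e^{-\nu_j(\theta)^2}$ for some $j\ge j_0$ is open and dense. On the intersection of these sets \eqref{Dp} fails for all $p$.
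\end{proof}

\begin{example}
Let $X$ be a surface whose end is a cone of angle $2\pi/\theta$. The orders are the non-negative integer multiples of $\theta$, so \eqref{Dp} holds for rational $\theta$. For irrational $\theta$ let $q_i$ be the denominators of the continued fraction convergents. Since $\min_{0<j<q_{i+1}}|\sin\pi j\theta|=|\sin\pi q_i\theta|\asymp1/q_{i+1}$, Stirling's formula shows that $wR(k)w$ is Hahn meromorphic if and only if
\[
\log q_{i+1}\le2\theta\,(1-1/p)\,q_i\log q_i+O(q_i).
\]
In particular no two of the conditions \eqref{Dp} are equivalent.
\end{example}

\begin{rem}
Theorem \ref{thm:sharp} also holds for the resolvent of the full cone, cut off near the tip, which is the setting of \cite[Theorem 7.6]{MS}. Its kernel is the first term of \eqref{eq:green}, or $I_0(kx)K_0(ky)$ for $\nu=0$. The estimates above apply unchanged, and the coefficient of $k^{2\nu}$ is $-b_\nu(xy)^\nu/(2\nu)$. Condition $(\mathrm D_2)$ says that the orders are $\kappa'$-suitable for \emph{some} $\kappa'$, which need not be related to the weight.
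\end{rem}

\begin{rem}
For $W\ne0$, Theorem \ref{thm:general} shows that the low energy series always sums to the resolvent. We do not determine when it converges without smoothing in that case.
\end{rem}

\end{document}
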